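\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\pd}{\partial}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{kor}{Corollary}

\title[A short proof for gZK at critical regularity]{A short proof of critical well-posedness for the generalized Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q53}
\keywords{generalized Zakharov-Kuznetsov equation -- critical regularity -- maximal function estimate}

\begin{document}

\begin{abstract}
Gr\"unrock proved that for $n\in\{2,3\}$ and integers $k\ge3$ the equation
$$\pd_tu+\pd_x\Delta u=\pd_xu^{k+1}$$
is well-posed in the critical Besov spaces $\dot B^{s_c}_{2,q}(\R^n)$, locally in time for all data and globally for small data. We give a short proof, which is the same in every dimension $n\ge2$. On a dyadic annulus, van der Corput's lemma yields a global maximal function estimate in $L^p_xL^\infty_{yt}$ for all $p>\frac{12}5$, and in particular for $p=k$. Together with local smoothing, this reduces the multilinear estimate to one application of H\"older's inequality.
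\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The generalized Zakharov-Kuznetsov equation
\begin{equation}\label{gZK}
\pd_tu+\pd_x\Delta u=\pd_xu^{k+1},\qquad u(0)=u_0,
\end{equation}
is posed for $(x,y)\in\R\times\R^{n-1}$. The case $k=1$ goes back to \cite{ZK} as a model for waves in a magnetized plasma, and $n=1$ gives the generalized Korteweg-de Vries equation (gKdV). The rescaling $u\mapsto\lambda^{2/k}u(\lambda x,\lambda y,\lambda^3t)$ preserves the equation and singles out the regularity
$$s_c=\frac n2-\frac2k.$$
For integers $k\ge3$ the theory has developed as follows.
\begin{itemize}
\item For $n=2$, Linares and Pastor \cite{LP} and Farah, Linares, and Pastor \cite{FLP} obtained local well-posedness in $H^s$ for $s>\max(\frac34,s_c)$.
\item Ribaud and Vento \cite{RV2} improved this to $s>s_c$ for $k\ge4$ and to $s>\frac5{12}$ for $k=3$.
\item Gr\"unrock \cite{G} reached $s=s_c$ for $n\in\{2,3\}$ and all $k\ge3$.
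\item Linares and Ramos \cite{LR} covered $s>s_c$ for $n\ge3$ and $k\ge4$.
\end{itemize}
For $k=2$, which is not treated here, see Kinoshita \cite{Ki}. Our aim is a simpler proof of Gr\"unrock's theorem. The dimension plays no role in it, so we allow any $n\ge2$.

\medskip
\noindent{\bf Main result:} \emph{For $n\ge2$ and integer $k\ge3$, problem \eqref{gZK} is locally well-posed in $\dot B^{s_c}_{2,q}$, $1\le q<\infty$, and in $\dot B^{s_c,o}_{2,\infty}$. For small data the solutions are global.}
\medskip

The proof in \cite{G} is built on the spatial exponent $4$, which leaves no room when $k=3$. The gain needed to sum over the frequencies is extracted there from anisotropic Strichartz estimates, by separate case distinctions in two and three dimensions. In two dimensions this is preceded by a symmetrization of the equation and an endpoint maximal function estimate.

We observe that one can go below the exponent $4$. On a dyadic annulus the kernel of the linear group decays at least at the rate $\frac56$. This gives a scale invariant maximal function estimate in $L^p_xL^\infty_{yt}$, global in time, for all $p>\frac{12}5$. Since $k>\frac{12}5$, every norm between $L^k_xL^\infty_{yt}$ and the local smoothing norm $L^\infty_xL^2_{yt}$ is available, and two of them close the iteration. Sections 3 and 4 contain this argument in full. It needs no Strichartz estimate, no case distinction, and no duality theory for the spaces $U^p$ and $V^p$.

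The overall scheme is not new. Smoothing and maximal function estimates were combined by Kenig, Ponce, and Vega \cite{KPV}, and were used on dyadic pieces in critical Besov spaces for gKdV by Molinet and Ribaud \cite{MR}. The closest predecessors for \eqref{gZK} are \cite{RV2}, \cite{RV3}, and \cite{LR}. There one finds the interpolation of the two estimates and the telescoping of the nonlinearity, but the maximal function estimates with $p<4$ are local in time and not scale invariant. For decay estimates of the group see \cite{BKS}, \cite{LP}, and \cite{Sch}. The solution spaces and the form of the fixed point argument are those of \cite{G}, which follows Koch and Marzuola \cite{KM}.

Gr\"unrock's theorem also describes sets of data with a common lifespan, in terms of the auxiliary norm of his proof. We obtain such sets in terms of our own auxiliary norm. So that nothing of his statement is lost, Section 5 recovers his sets as well. That section is used for nothing else.

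\section{Function spaces and statement of the theorem}

We write $z=(x,y)$, $\zeta=(\xi,\eta)$, $\phi(\zeta)=\xi|\zeta|^2$, and $U(t)=e^{it\phi(D)}$. We abbreviate $s=s_c$ and note that $s>0$. Time runs through $[0,T)$ with $0<T\le\infty$, and no implicit constant depends on $T$. The letters $L,M,N$ denote numbers in $2^\Z$. We fix $1\le q\le\infty$. \emph{For $q=\infty$, the space $\ell^q(2^\Z)$ is always understood as the space of sequences tending to zero at both ends, with the supremum norm.}

Let $\chi\in C_c^\infty(\{|\zeta|<2\})$ be radial and equal to $1$ on the unit ball. Put $P_{\le N}=\chi(D/N)$ and $P_N=P_{\le N}-P_{\le N/2}$. The symbol of $P_N$ is supported in $A_N=\{N/2\le|\zeta|\le2N\}$. The data space $B$ is defined by the condition $(N^s\|P_Nf\|_{L^2})_N\in\ell^q$. Thus $B=\dot B^s_{2,q}$ for $q<\infty$, and $B=\dot B^{s,o}_{2,\infty}$ for $q=\infty$. By Bernstein's inequality,
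\begin{equation}\label{bern}
\|P_Nf\|_{L^\infty}\ls N^{2/k}\|f\|_B.
\end{equation}
Hence $\sum_NP_Nf$ converges in $\mathcal S'$, and we identify $f$ with this sum.

For $u:[0,T)\to L^2$ and $g(t)=U(-t)u(t)$ let
$$\|u\|_{V^2_\phi}=\max\Big\{\sup_t\|g(t)\|_{L^2},\ \sup_{t_0<\dots<t_J}\Big(\sum_{i=1}^J\|g(t_i)-g(t_{i-1})\|_{L^2}^2\Big)^{1/2}\Big\}.$$
The solution space $X_T$, called $\dot X^{s_c}_{q,T}$ in \cite{G}, is the Banach space of all $u\in C([0,T),B)$ with $(N^s\|P_Nu\|_{V^2_\phi})_N\in\ell^q$, with the corresponding norm. Since the tails of this sequence are small, continuity in $B$ follows from the continuity of each $P_Nu$ in $L^2$. Clearly $\|Uf\|_{X_T}=\|f\|_B$.

Mixed norms are indexed by points $\alpha=(\frac1p,\frac1r)$:
$$\|u\|_\alpha=\|u\|_{L^p_xL^r_{yt}},\qquad \sigma(\alpha)=\frac2k-\frac1p-\frac{n+2}r,\qquad \omega=\Big(1,\frac12\Big).$$
If $\alpha_1+\dots+\alpha_{k+1}=\omega$, then
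\begin{equation}\label{holder}
\|u_1\cdots u_{k+1}\|_\omega\le\prod_j\|u_j\|_{\alpha_j}\qquad\text{and}\qquad\sum_j\sigma(\alpha_j)=-s.
\end{equation}
We call $(\frac1p,\frac1r)$ \emph{admissible} if $p,r<\infty$ and $\frac{12}{5p}+\frac2r<1$. As $k\ge3$, this includes all points with $p,r<\infty$ on the line $\frac kp+\frac2r=1$. On this line we choose
$$\alpha_0=\Big(\frac1k-\frac1{nk^2},\frac1{2nk}\Big),\qquad\beta_0=\Big(\frac1{nk},\frac12-\frac1{2n}\Big).$$
All that matters about this choice is that
\begin{equation}\label{choice}
k\alpha_0+\beta_0=\omega\qquad\text{and}\qquad\sigma(\alpha_0)=\frac{n-2}{2nk}+\frac1{nk^2}>0.
\end{equation}
Our auxiliary norm is $\|u\|_{Y_T}=\|(c_N(u))_N\|_{\ell^q}$, where
$$c_N(u)=N^{-\sigma(\alpha_0)}\|P_Nu\|_{\alpha_0}+N^{-\sigma(\beta_0)}\|P_Nu\|_{\beta_0}.$$

For comparison we recall the auxiliary norm $\|u\|_{(k,q,T)}=\|(|P_Nu|_{(k,T)})_N\|_{\ell^q}$ of \cite{G}. Let $Q$ and $I_x^{1/10}$ be the multipliers with symbols $|3\xi^2-\eta^2|^{1/8}$ and $|\xi|^{1/10}$. With $v=P_Nu$, the quantity $|v|_{(k,T)}$ equals
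\begin{align*}
&N^s\|Qv\|_{L^4_{xyt}}+N^s\|v\|_{L^4_{xy}L^6_t}+N^{\frac12-\frac5{4k}}\|v\|_{L^4_{xy}L^{4k}_t}&&(n=2),\\
&N^s\|I_x^{1/10}v\|_{L^{15/4}_{xyt}}+N^s\|v\|_{L^4_{xyt}}+N^{\frac34-\frac3{2k}}\|v\|_{L^4_{xy}L^{6k}_t}&&(n=3).
\end{align*}
Sharp frequency cutoffs give the same spaces $B$ and $X_T$. They give a norm $\|\cdot\|_{(k,q,T)}$ that dominates the present one, because a smooth piece is the convolution of boundedly many sharp pieces with an $L^1$ kernel. So the theorem below covers both conventions.

\begin{theorem}\label{main}
Let $n\ge2$, let $k\ge3$ be an integer, and let $1\le q\le\infty$. There are $\delta,\varepsilon>0$, depending only on $n,k,q$, with the following properties.
\begin{enumerate}
\item For each $u_0\in B$ there are $T>0$ and a solution $u\in X_T$ of \eqref{gZK}. For any $T$ there is at most one solution in $X_T$.
\item For each $T\in(0,\infty]$ the solution exists in $X_T$ for all data in
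$$D_T=\{u_0\in B:\|Uu_0\|_{Y_T}\le\delta\},$$
and $u_0\mapsto u$ is Lipschitz continuous from $D_T\subset B$ to $X_T$.
\item If $\|u_0\|_B\le\varepsilon$, the solution is global, and $u_0\mapsto u$ is Lipschitz continuous from this ball to $X_\infty$.
\item For $n\in\{2,3\}$, part \textup{(2)} also holds with $\|Uu_0\|_{(k,q,T)}$ in place of $\|Uu_0\|_{Y_T}$.
\end{enumerate}
\end{theorem}

Parts (1), (3), and (4) together give \cite[Theorem 1]{G}, where $\delta$ is written as $(4C)^{-k}$.

\section{Linear estimates}

\subsection{Free solutions, the maximal function estimate}

We begin with the well-known local smoothing effect \cite{F}, \cite{RV3}. Note that $\pd_\xi\phi\ge|\zeta|^2$.

\begin{lemma}\label{kato}
If $|m|^2\ls\pd_\xi\phi$, then $\|m(D)Uf\|_{L^\infty_xL^2_{yt}}\ls\|f\|_{L^2}$.
\end{lemma}

\begin{proof}
The map $\xi\mapsto\tau=\phi(\xi,\eta)$ is strictly increasing. We substitute it in the Fourier integral, apply Plancherel's theorem in $(\eta,\tau)$, and substitute back. For each $x$ this gives
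$$\|m(D)Uf(x,\cdot)\|^2_{L^2_{yt}(\R^n)}=c\int|m\hat f|^2(\pd_\xi\phi)^{-1}\,d\zeta.\qedhere$$
\end{proof}

\begin{prop}\label{max}
If $m\in C_c^\infty(\R^n\setminus\{0\})$ and $\frac{12}5<p<\infty$, then
$$\|m(D)Uf\|_{L^p_xL^\infty_{yt}}\ls\|f\|_{L^2}.$$
\end{prop}

\begin{proof}
Let $K(t,z)=\int e^{i(z\cdot\zeta+t\phi(\zeta))}|m(\zeta)|^2d\zeta$. We first show that $|K|\ls|t|^{-5/6}$. As in \cite{GH}, put $\xi'=\xi+\eta_1/\sqrt3$ and $\eta'=\xi-\eta_1/\sqrt3$. Then
$$\phi=\tfrac12(\xi'^3+\eta'^3)+\tfrac12(\xi'+\eta')\sum_{j\ge2}\eta_j^2.$$
The forms $\xi\pm\eta_j/\sqrt3$ have no common zero except the origin, and $\phi$ is invariant under permutations and sign changes of the $\eta_j$. By a partition of unity we may therefore assume that the amplitude is supported in a compact box, in the variables $\xi',\eta',\eta_2,\dots$, on which $\xi'\ne0$.

For fixed $\eta_2,\dots,\eta_{n-1}$ the phase has the form $\Phi_1(\xi')+\Phi_2(\eta')$, with $|\Phi_1''|\gs|t|$ and $|\Phi_2'''|=3|t|$. Van der Corput's lemma \cite[Ch.~VIII, \S1.2]{St} says that $|\int_Je^{i\Phi}|\ls\lambda^{-1/j}$ if $j\ge2$ and $|\Phi^{(j)}|\ge\lambda$ on the interval $J$. So on the sides of the box, $e^{i\Phi_1}$ and $e^{i\Phi_2}$ have primitives of size $O(|t|^{-1/2})$ and $O(|t|^{-1/3})$. One integration by parts in each of $\xi'$ and $\eta'$ proves the claim.

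If $|z|\gg|t|$, the phase is nonstationary and $|K|\ls|z|^{-1}$. Since $K$ is also bounded, we have in all cases
\begin{equation}\label{kernel}
|K(t,z)|\ls(1+|z|)^{-5/6}.
\end{equation}
Consequently, convolution with $K$ in space and time satisfies
$$\|K*G(x,\cdot)\|_{L^\infty_{yt}}\ls\int(1+|x-\tilde x|)^{-5/6}\|G(\tilde x,\cdot)\|_{L^1_{yt}}\,d\tilde x.$$
For $p>\frac{12}5$ the weight belongs to $L^{p/2}(\R)$. By Young's inequality, $G\mapsto K*G$ maps $L^{p'}_xL^1_{yt}$ to $L^p_xL^\infty_{yt}$. This is the $TT^*$ form of the assertion.
\end{proof}

\begin{kor}\label{mixed}
If $\alpha$ is admissible and $\hat f$ is supported in $A_N$, then
$$\|Uf\|_\alpha\ls N^{s+\sigma(\alpha)}\|f\|_{L^2}.$$
\end{kor}

\begin{proof}
We have $s+\sigma(\alpha)=\frac n2-\frac1p-\frac{n+2}r$, so by scaling we may take $N=1$. Put $\theta=1-\frac2r$. Then $\theta p>\frac{12}5$, and H\"older's inequality gives
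$$\|Uf\|_\alpha\le\|Uf\|_{L^\infty_xL^2_{yt}}^{1-\theta}\|Uf\|^\theta_{L^{\theta p}_xL^\infty_{yt}}.$$
Now apply Lemma \ref{kato} and Proposition \ref{max} with $m=1$ on $A_1$.
\end{proof}

\subsection{Estimates in $V^2_\phi$}

In this subsection $m$ is a bounded symbol with compact support. The next lemma and its proof come from the embedding $V^2_{rc}\subset U^\rho$, $\rho>2$, of Koch and Tataru \cite{KT}, see also \cite{HHK}.

\begin{lemma}\label{transfer}
Let $\alpha=(\frac1p,\frac1r)$ with $2<p,r<\infty$, and assume $\|m(D)Uf\|_\alpha\le\|f\|_{L^2}$ for all $f$. Then $\|m(D)u\|_\alpha\ls\|u\|_{V^2_\phi}$ for all $u\in C([0,T),L^2)$.
\end{lemma}

\begin{proof}
Let $\rho=\min(p,r)$. For a step function $h=\sum_J1_Jf_J$ with disjoint intervals $J$, the inclusion $\ell^\rho\subset\ell^r$ and Minkowski's inequality give
$$\|m(D)Uh\|_\alpha\le\Big(\sum_J\|f_J\|_{L^2}^\rho\Big)^{1/\rho}.$$
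Assume $\|u\|_{V^2_\phi}=1$ and put $g(t)=U(-t)u(t)$. For $j\ge0$ let $t_0=0$, and let $t_{i+1}$ be the first time after $t_i$ at which $\|g(t)-g(t_i)\|_{L^2}=2^{-j}$. There are at most $4^j$ such times. Let $g_j$ equal $g(t_i)$ on $[t_i,t_{i+1})$, the last interval ending at $T$, and let $g_{-1}=0$. Then $\|g-g_j\|_{L^\infty_tL^2}\le2^{-j}$, and $g_j-g_{j-1}$ has $O(4^j)$ steps, with values of norm $O(2^{-j})$. By Fatou's lemma, $\|m(D)u\|_\alpha\ls\sum_j2^{-j}4^{j/\rho}$, which is finite because $\rho>2$.
\end{proof}

Together with Corollary \ref{mixed}, this shows for admissible $\alpha$ that
\begin{equation}\label{emb}
\|P_Nu\|_\alpha\ls N^{s+\sigma(\alpha)}\|P_Nu\|_{V^2_\phi},\qquad\text{hence}\qquad\|u\|_{Y_T}\ls\|u\|_{X_T}.
\end{equation}

\begin{lemma}\label{duhamel}
If $|m|^2\ls\pd_\xi\phi$ and $\|G\|_\omega<\infty$, then $w(t)=\int_0^tU(t-t')m(D)G(t')dt'$ is continuous in $L^2$, and $\|w\|_{V^2_\phi}\ls\|G\|_\omega$.
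\end{lemma}

\begin{proof}
Since $G\in L^2_tL^1_xL^2_y$, we have $m(D)G\in L^2_{xyt}$, so $w$ is well defined and continuous. By the dual form of Lemma \ref{kato}, the increment of $U(-t)w(t)$ over an interval $J$ has norm $\ls\|1_JG\|_\omega$. For disjoint intervals, Minkowski's inequality gives $\sum_J\|1_JG\|_\omega^2\le\|G\|_\omega^2$.
\end{proof}

\section{The nonlinear problem}

\subsection{The multilinear estimate}

We first check that a product of $k+1$ functions $u_j\in X_T$ makes sense. By \eqref{bern}, $P_{\le L}u_j$ is bounded and tends to zero uniformly as $L\to0$. The point $\mu=\omega/(k+1)$ lies on the line $\frac kp+\frac2r=1$, and $\sigma(\mu)=-s/(k+1)<0$. So \eqref{emb} gives $\|u_j-P_{\le L}u_j\|_\mu\to0$ as $L\to\infty$. Thus the product is locally integrable, and in the sense of tempered distributions it is the telescoping sum
\begin{equation}\label{tele}
u_1\cdots u_{k+1}=\sum_LG_L,\qquad G_L=\sum_{j=1}^{k+1}P_Lu_j\prod_{i<j}P_{\le L/2}u_i\prod_{i>j}P_{\le L}u_i.
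\end{equation}
We define $F=F(u_1,\dots,u_{k+1})$ through its dyadic pieces,
$$P_NF(t)=\int_0^tU(t-t')\pd_xP_N(u_1\cdots u_{k+1})(t')\,dt'.$$

\begin{lemma}\label{mult}
For $u_1,\dots,u_{k+1}\in X_T$ we have $F\in X_T$ and $\|F\|_{X_T}\ls\prod_j\|u_j\|_{Y_T}$.
\end{lemma}

\begin{proof}
Since $\sigma(\alpha_0)>0$, summing a geometric series gives $\|P_{\le L}u_i\|_{\alpha_0}\ls L^{\sigma(\alpha_0)}\|u_i\|_{Y_T}$. In each summand of $G_L$ we measure $P_Lu_j$ in $\|\cdot\|_{\beta_0}$ and the other $k$ factors in $\|\cdot\|_{\alpha_0}$. By \eqref{holder} and \eqref{choice},
$$\|G_L\|_\omega\ls L^{-s}d_L,\qquad d_L=\sum_jc_L(u_j)\prod_{i\ne j}\|u_i\|_{Y_T}.$$
Moreover $P_NG_L=0$ unless $L\gs N$. So Lemma \ref{duhamel} with $m=i\xi1_{A_N}$ yields
\begin{equation}\label{sum}
N^s\|P_NF\|_{V^2_\phi}\ls\sum_{L\gs N}(N/L)^sd_L.
\end{equation}
As $s>0$, the right hand side is the convolution of $(d_L)\in\ell^q$ with a summable sequence.
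\end{proof}

\subsection{Well-posedness}

We write $F(u)=F(u,\dots,u)$. Looking at one dyadic piece at a time, we see that $u\in X_T$ solves \eqref{gZK} in the sense of distributions if and only if $u=Uu_0+F(u)$.

\begin{proof}[Proof of Theorem \ref{main}, parts \textup{(1)--(3)}]
By multilinearity and Lemma \ref{mult},
\begin{equation}\label{diff}
\|F(u)-F(v)\|_{X_T}\ls(\|u\|_{Y_T}+\|v\|_{Y_T})^k\|u-v\|_{Y_T}.
\end{equation}
Let $u_0\in D_T$. On the ball $\|w\|_{X_T}\le\delta$ we have $\|Uu_0+w\|_{Y_T}\ls\delta$ by \eqref{emb}. There the map $w\mapsto F(Uu_0+w)$ is bounded by $O(\delta^{k+1})$ and has Lipschitz constant $O(\delta^k)$. For small $\delta$ it is a contraction of the ball, and its fixed point gives a solution $u=Uu_0+w$. For two such solutions, \eqref{diff} and \eqref{emb} give
$$\|u-v\|_{X_T}\le\|u_0-v_0\|_B+C\delta^k\|u-v\|_{X_T},$$
and the last term can be absorbed. This proves (2). Part (3) follows, since $\|Uu_0\|_{Y_\infty}\ls\|u_0\|_B$.

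For every $u\in X_T$ we have $\|u\|_{Y_h}\to0$ as $h\to0$. Indeed, each $c_N(u)$ tends to zero because all Lebesgue exponents are finite, and by \eqref{emb} the sequence is dominated by a fixed element of $\ell^q$. Applied to $Uu_0$, this shows that each $u_0\in B$ lies in some $D_T$.

Finally let $u,v\in X_T$ be solutions with the same datum. By \eqref{emb} and \eqref{diff}, $\|u-v\|_{Y_h}\le\frac12\|u-v\|_{Y_h}$ for small $h$, so $u=v$ on $[0,h)$. The argument can be restarted at any time at which $u$ and $v$ agree, and the set of these times is closed. Hence $u=v$ on $[0,T)$.
\end{proof}

\section{Modifications for Gr\"unrock's auxiliary norm}

It remains to prove part (4), so let $n\in\{2,3\}$. The proof of part (2) used only two properties of $\|\cdot\|_{Y_T}$, namely \eqref{emb} and Lemma \ref{mult}. It therefore suffices to find another norm with these properties that is also dominated by $\|\cdot\|_{(k,q,T)}$. From \cite{G} we borrow the use of symmetric coordinates for $n=2$ and of the gain in the $x$-derivative for $n=3$. The product rule takes the place of the comparisons between frequency components made there.

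For $n=3$, a \emph{frame} is the original coordinate system. For $n=2$ there are two frames, $(x',y')$ and $(y',x')$, where $x'=\frac12(x+\sqrt3y)$ and $y'=\frac12(x-\sqrt3y)$ are dual to $\xi'$ and $\eta'$. Here $\phi=\frac12(\xi'^3+\eta'^3)$ and $3\xi^2-\eta^2=3\xi'\eta'$. Lemmas \ref{kato}, \ref{transfer}, and \ref{duhamel} hold in every frame, with the same proofs. They give
\begin{equation}\label{frames}
\|P_NF\|_{V^2_\phi}\ls N^{-1}\sum_{\text{frames}}\|\pd_xP_N(u_1\cdots u_{k+1})\|_\omega,
\end{equation}
where $\pd_x$ and the mixed norm refer to the frame. For $n=3$, take $m=N1_{A_N}$ in Lemma \ref{duhamel}. For $n=2$, write $N\xi1_{A_N}=m_1\xi'+m_2\eta'$ with
$$(m_1,m_2)=\frac{N\xi1_{A_N}}{\xi'^2+\eta'^2}\,(\xi',\eta'),$$
and note that $m_1^2\ls\pd_{\xi'}\phi$ and $m_2^2\ls\pd_{\eta'}\phi$. From now on, $(x,y)$ and $(\xi,\eta)$ denote the coordinates of a frame.

We choose
\begin{align*}
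\alpha&=\Big(\frac3{4k},\frac{13}{42k}\Big),&\beta&=\Big(\frac14,\frac4{21}\Big),&\sigma(\alpha)&=\frac1{84k}&&(n=2),\\
\alpha&=\Big(\frac3{4k},\frac7{30k}\Big),&\beta&=\Big(\frac14,\frac4{15}\Big),&\sigma(\alpha)&=\frac1{12k}&&(n=3),
\end{align*}
and $\gamma=\frac12(\alpha+\beta)$. Then
\begin{equation}\label{choice2}
k\alpha+\beta=(k-1)\alpha+2\gamma=\omega,\qquad\sigma(\gamma)=-\tfrac12\big(s+(k-1)\sigma(\alpha)\big)>-1.
\end{equation}
The exponents of $\alpha$ and $\gamma$ satisfy $p\ge4$. They also satisfy $6\le r\le4k$ for $n=2$ and $5<r\le6k$ for $n=3$. In particular, both points are admissible. The new norm is $\|u\|_{\tilde Y_T}=\|(\tilde c_N(u))_N\|_{\ell^q}$, where
$$\tilde c_N(u)=\sum_{\text{frames}}\Big(N^{-\sigma(\alpha)}\|P_Nu\|_\alpha+N^{-\sigma(\gamma)}\|P_Nu\|_\gamma+N^{-1-\sigma(\beta)}\|\pd_xP_Nu\|_\beta\Big).$$

\subsection{Comparison of the norms}

For $n=3$ we quote a Strichartz estimate of Linares and Saut \cite[Proposition 3.1]{LS}:
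\begin{equation}\label{LS}
\|I_x^{1/10}Uf\|_{L^{15/4}(\R^4)}\ls\|f\|_{L^2(\R^3)}.
\end{equation}

\begin{lemma}\label{compare}
For $u\in X_T$ we have $\tilde c_N(u)\ls N^s\|P_Nu\|_{V^2_\phi}$ and $\tilde c_N(u)\ls|P_Nu|_{(k,T)}$.
\end{lemma}

\begin{proof}
By scaling let $N=1$, and put $v=P_1u$. For $0<\theta<\frac12$, a smooth truncation of $\xi|\xi|^{-\theta}$ lies in $H^1(\R)$, so its convolution kernel lies in $L^1\cap L^\infty$. For $n=3$, Young's inequality in $x$ thus gives
\begin{equation}\label{three}
\|\pd_xv\|_\beta\ls\|I_x^{1/10}v\|_{L^{15/4}_{xyt}}.
\end{equation}

\emph{The first inequality.} For $n=3$ it follows from \eqref{emb}, \eqref{three}, \eqref{LS}, and Lemma \ref{transfer}. For $n=2$ the points $\alpha,\beta,\gamma$ are admissible with $p\le r$. It suffices to see that Corollary \ref{mixed} holds for such points in any linear coordinates. Put $p_0=p(1-\frac2r)>\frac{12}5$. The estimate in $L^{p_0}_xL^\infty_{yt}$ holds in any coordinates, because \eqref{kernel} is isotropic. So does the estimate in $L^{p_0+2}_{xyt}$, which is a case of the corollary. Our norm lies between these two by H\"older's inequality.

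\emph{The second inequality.} Let $|v|_{(k,T)}=1$. H\"older's inequality gives $\|v\|_{L^4_{xy}L^r_t}\ls1$ for the values of $r$ that occur in $\alpha$ and $\gamma$. Bernstein's inequality in $x$ and $y$ then bounds $\|v\|_\alpha$ and $\|v\|_\gamma$. By \eqref{three}, this settles $n=3$.

For $n=2$ we split $\pd_xv$ smoothly into pieces $v_\lambda$ with $|\eta|\sim\lambda\ls1$, $\lambda$ dyadic. The symbol of $Q$ is $|3\xi\eta|^{1/8}$ in the frame, so $\|v_\lambda\|_{L^4_{xyt}}\ls\lambda^{-1/8}$. Also $\|v_\lambda\|_{L^4_{xy}L^6_t}\ls1$. Since $\frac4{21}=\frac27\cdot\frac14+\frac57\cdot\frac16$, Bernstein's inequality in $y$ and H\"older's inequality give
$$\|v_\lambda\|_\beta\ls\lambda^{\frac14-\frac4{21}}\|v_\lambda\|_{L^4_{xy}L^{21/4}_t}\ls\lambda^{\frac5{84}-\frac1{28}}=\lambda^{\frac1{42}},$$
which is summable.
\end{proof}

\subsection{The modified multilinear estimate}

\begin{lemma}\label{mult2}
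Lemma \ref{mult} holds with $\tilde Y_T$ in place of $Y_T$.
\end{lemma}

\begin{proof}
Fix a frame. After renumbering, a summand of $G_L$ in \eqref{tele} has the form
$$\Pi=P_Lu_1\prod_{i\ge2}P_{\le L_i}u_i,\qquad L_i\in\{L/2,L\}.$$
We normalize $\|u_i\|_{\tilde Y_T}=1$ for $i\ge2$. By \eqref{frames}, the analogue of \eqref{sum}, and hence the lemma, follows once we show
\begin{equation}\label{goal}
\|\pd_xP_N\Pi\|_\omega\ls NL^{-s}\tilde c_L(u_1).
\end{equation}
Since $\sigma(\alpha)>0$ and $1+\sigma(\gamma)>0$, geometric series give, for $i\ge2$ and $M\le L$,
$$\|P_{\le M}u_i\|_\alpha\ls L^{\sigma(\alpha)},\qquad\|\pd_xP_{\le M}u_i\|_\gamma\ls L^{1+\sigma(\gamma)}.$$

Let $N>L/8$. We expand $\pd_x\Pi$ by the product rule and use \eqref{holder} and \eqref{choice2}. If the derivative falls on $P_Lu_1$, we measure that factor in $\|\cdot\|_\beta$. Otherwise we measure $P_Lu_1$ and the differentiated factor in $\|\cdot\|_\gamma$. All remaining factors are measured in $\|\cdot\|_\alpha$. This gives $\|\pd_x\Pi\|_\omega\ls L^{1-s}\tilde c_L(u_1)$, and \eqref{goal} follows.

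Let $N\le L/8$. Define $\Pi'$ like $\Pi$, with every $L_i$ replaced by the largest dyadic number not exceeding $L/(16k)$. The Fourier support of $\Pi'$ lies in $|\zeta|\ge3L/8$, so $P_N\Pi'=0$. The difference $\Pi-\Pi'$ is a sum of $O(1)$ products. Each consists of $P_Lu_1$, one factor $P_{L'}u_i$ with $L'\sim L$, and $k-1$ factors $P_{\le M}u_j$ with $M\le L$. Measuring the first two in $\|\cdot\|_\gamma$ and the others in $\|\cdot\|_\alpha$, we get $\|\Pi-\Pi'\|_\omega\ls L^{-s}\tilde c_L(u_1)$. This implies \eqref{goal}.
\end{proof}

By Lemmas \ref{compare} and \ref{mult2}, the contraction argument of Section 4.2 applies whenever $\|Uu_0\|_{\tilde Y_T}$ is small, and $\|Uu_0\|_{\tilde Y_T}\ls\|Uu_0\|_{(k,q,T)}$. After decreasing $\delta$ we obtain part (4), which completes the proof of Theorem \ref{main}.

\end{document}
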